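\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=3.3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\K}{\mathcal{K}}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bm}{\boldsymbol{m}}

\title{Ideal Fillings from Toeplitz Minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In this paper we give a short proof of a theorem of L\"udenbach: when a totally positive lower-triangular Toeplitz matrix over the Puiseux series is written as a product of simple root elements, along any reduced expression, the valuations of the coordinates form an ideal filling, and all ideal fillings occur. Both halves are read off from the Desnanot--Jacobi identity for the minors of the matrix. The first becomes the remark that a non-negative convex sequence starting at $0$ is non-decreasing. The second comes from solving the identity by iterating square roots. The proof uses no superpotential, quiver or Chamber Ansatz.

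We then deduce that the tropical critical point of the superpotential of $GL_n/B$ is given, in every ideal chart, by the ideal filling for the highest weight.
\end{abstract}

\tableofcontents

\section{Introduction}

A basis of the irreducible representation $V_\lambda$ of $GL_n(\mathbb{C})$ can be indexed by the lattice points of a polytope, and many such polytopes are obtained by tropicalising the superpotential $\mathcal{W}_{t^\lambda}$ of the flag variety. Judd \cite{Judd} showed that $\mathcal{W}_{t^\lambda}$ has a unique positive critical point over the Puiseux series. He encoded its valuation by an \emph{ideal filling}, that is, an array $(\mu_{ij})_{1\leq i<j\leq n}$ of non-negative real numbers with
\begin{equation}\label{eqn ideal}
\mu_{ij}=\max\{\mu_{i+1,j},\,\mu_{i,j-1}\}\qquad\text{whenever } j-i\geq 2 .
\end{equation}
L\"udenbach \cite{Lud} then found charts in which the entries of the filling are exactly the valuations of the coordinates of the critical point. By a theorem of Rietsch \cite{Rie08} the critical points are Toeplitz matrices, meaning that they are constant along diagonals. This led to the theorem below.

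Let $\K$ be either the field of complex Puiseux series, with value group $\Gamma=\mathbb{Q}$, or the field of generalised Puiseux series, with $\Gamma=\mathbb{R}$. Write $\K_{>0}$ for the series whose leading coefficient is real and positive. Put $\by_i(x)=I+xE_{i+1,i}$, where the $E_{rs}$ are the matrix units. A reduced expression $\bi=(i_1,\ldots,i_N)$ for the longest element $w_0\in S_n$ lists the positive roots $R_+=\{\alpha_{ij}=\epsilon_i-\epsilon_j \mid i<j\}$ in the order $\beta_k=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k,i_k+1}$. For $\bm=(m_\alpha)\in\K_{>0}^{R_+}$ we write $m_{ij}=m_{\alpha_{ij}}$ and
$$\by_{\bi}(\bm):=\by_{i_1}\big(m_{\beta_1}^{-1}\big)\cdots\by_{i_N}\big(m_{\beta_N}^{-1}\big).$$

\begin{thm}[{\cite[Theorem 1.0.1]{Lud}}]\label{thm main}
Let $\bi$ be any reduced expression for $w_0$. If $\bm\in\K_{>0}^{R_+}$ has non-negative valuations $\mu_{ij}=\Val(m_{ij})$ and $\by_{\bi}(\bm)$ is a Toeplitz matrix, then $(\mu_{ij})$ is an ideal filling. Conversely, every ideal filling with entries in $\Gamma$ is obtained from such an $\bm$.
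\end{thm}

The proof in \cite{Lud} passes from Toeplitz matrices to critical points by \cite{Rie08}, and from there to Givental's quiver by way of the string chart and two applications of the Chamber Ansatz. It then matches tropical solutions on the quiver with ideal fillings, and relies on \cite{Judd} for the existence of the critical point and the uniqueness of the tropical solution. The result is extended to partial flag varieties in \cite{LudThesis}. Building on \cite{Judd} and \cite{Lud}, Rietsch \cite{Rie25} treats other valued semifields and infinite Toeplitz matrices; see also the survey \cite{Rie25b}.

Since Theorem \ref{thm main} mentions only matrices, one may ask for a proof which stays with matrices. Ours uses the single recurrence
\begin{equation}\label{eqn Q}
\tau_{pq}^2=\tau_{p-1,q}\,\tau_{p+1,q}+\tau_{p,q-1}\,\tau_{p,q+1}
\end{equation}
satisfied by Toeplitz minors. Taking valuations in \eqref{eqn Q} gives \eqref{eqn ideal} by a convexity argument of a few lines (Proposition \ref{prop convex}). The right hand side of \eqref{eqn Q} is increasing in each variable, so the recurrence can be solved by monotone iteration (Proposition \ref{prop exist}). These two arguments, with a direct proof that an ideal filling is determined by its weight (Lemma \ref{lem weight}), are the contribution of this paper.

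The description of the tropical critical point, which is the starting point in \cite{Lud}, now comes out as a consequence. The terms used are recalled in Section \ref{subsec crit}.

\begin{thm}[{\cite[Sections 5.4 and 5.5]{Lud}}]\label{thm crit}
Let $\lambda=(\lambda_1\geq\cdots\geq\lambda_n)\in\Gamma^n$ and $\ell=\frac1n\sum\lambda_i$. There is exactly one ideal filling $\mu$ with $\sum\mu_{ij}\alpha_{ij}+\ell\sum\epsilon_i=\lambda$. The superpotential $\mathcal{W}_{t^\lambda}$ has a positive critical point, and for every $\bi$ the ideal coordinates of any positive critical point have valuations $\mu$.
\end{thm}

We do not revisit the results of \cite{Lud} on the shape of the polytopes, and we neither use nor reprove Judd's uniqueness theorem for the critical point itself.

Several ingredients are borrowed. The recurrence \eqref{eqn Q} is classical: it is one of the Frobenius identities of Pad\'e theory \cite{Gragg}, and is also known as the $Q$-system of type $A$. Monomial formulas for minors such as \eqref{eqn monomial} go back to \cite{BFZ}, and minors are used to compute the coordinates of Toeplitz matrices in \cite[Theorem 2.14]{Rie25}. We claim no novelty for Section \ref{subsec coord}. Over $\mathbb{R}$, Proposition \ref{prop exist} amounts to the existence part of Rietsch's parametrisation of totally positive Toeplitz matrices by corner minors, proved with quantum cohomology in \cite{Rie03} and with the superpotential in \cite{Rie06}; iterating between a subsolution and a supersolution is a standard device for boundary value problems. The invariance of ideal fillings under braid moves, and its proof, are from \cite[Section 5.5]{Lud}. We prove all the statements we need, apart from three general facts listed in Section \ref{subsec notation}.

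The paper is arranged as follows. Section \ref{sec ideal} collects the elementary properties of ideal fillings and of the coordinates $\bm$. Section \ref{sec minors} translates the Toeplitz condition into \eqref{eqn Q} and solves it. In Section \ref{sec tropical} we take valuations and prove the two theorems.

\section{Ideal fillings and ideal coordinates}\label{sec ideal}

\subsection{Notation and definitions}\label{subsec notation}

Throughout, $n\geq2$. A generalised Puiseux series is a sum $\sum c_kt^{e_k}$ with $c_k\in\mathbb{C}$, whose real exponents are finite in number or increase to infinity. The valuation $\Val$ is the least exponent that occurs. The set $\K_{>0}$ is closed under sums, products and quotients, and on it
$$\Val(xy)=\Val(x)+\Val(y),\qquad \Val(x+y)=\min\{\Val(x),\Val(y)\}.$$
Let $\mathcal{R}\subset\K$ be the subfield of series with real coefficients, ordered by $\mathcal{R}_{>0}=\mathcal{R}\cap\K_{>0}$. We use the following facts.

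\begin{enumerate}
\item[(F1)] Any two reduced expressions for $w_0$ are connected by moves $(i,j)\leftrightarrow(j,i)$ with $|i-j|\geq2$ and $(i,j,i)\leftrightarrow(j,i,j)$ with $|i-j|=1$ \cite[Theorem 3.3.1]{BB}.
\item[(F2)] (Desnanot--Jacobi, \cite[Section 2.3]{Kra}.) If $M$ is a $k\times k$ matrix, $k\geq2$, and superscripts and subscripts denote deleted rows and columns, then
$$\det M\,\det M^{1,k}_{1,k}=\det M^1_1\,\det M^k_k-\det M^1_k\,\det M^k_1 .$$
\item[(F3)] The field $\K=\mathcal{R}[\sqrt{-1}]$ is algebraically closed (by Newton--Puiseux, and by \cite{Mar} in the generalised case), so $\mathcal{R}$ is real closed. By the Tarski--Seidenberg principle, every first-order sentence about ordered fields which holds in $\mathbb{R}$ therefore holds in $\mathcal{R}$ \cite[Sections 1.2 and 5.2]{BCR}.
\end{enumerate}

\begin{defn}
A real array $\mu=(\mu_{ij})_{i<j}$, with entries of any sign, is \emph{ideal} if it satisfies \eqref{eqn ideal}. The \emph{weight} of an array is $\wt(\mu)=\sum\mu_{ij}\alpha_{ij}\in\mathbb{R}^n$. For $\bm\in\K_{>0}^{R_+}$ and $0\leq p\leq n$ we set
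$$z_p(\bm):=\prod_{i\leq p<j}m_{ij}^{-1},\qquad\text{so that } z_0=z_n=1 .$$
\end{defn}

The valuations of the $z_p$ record the weight: if $w=\wt(\Val\,\bm)$ then
\begin{equation}\label{eqn z weight}
\Val(z_p(\bm))=-(w_1+\cdots+w_p).
\end{equation}

\subsection{The weight of an ideal filling}

Let $\mu$ be ideal and write $\nu_j=\mu_{j,j+1}$. Induction on $j-i$ gives $\mu_{ij}=\max\{\nu_i,\ldots,\nu_{j-1}\}$, and hence
\begin{equation}\label{eqn triple}
\mu_{ik}=\max\{\mu_{ij},\mu_{jk}\}\qquad\text{for all } i<j<k .
\end{equation}

\begin{lem}\label{lem weight}
An ideal array is determined by its weight $w$. If $w_1\geq\cdots\geq w_n$ then its entries are non-negative.
\end{lem}

\begin{proof}
We have $w_j=\sum_{k>j}\mu_{jk}-\sum_{i<j}\mu_{ij}$. Writing $x_+=\max\{x,0\}$ and using \eqref{eqn triple},
\begin{align}
w_j-w_{j+1}&=2\nu_j+\sum_{i<j}(\mu_{i,j+1}-\mu_{ij})+\sum_{k>j+1}(\mu_{jk}-\mu_{j+1,k})\notag\\
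&=2\nu_j+\sum_{i<j}(\nu_j-\mu_{ij})_+ +\sum_{k>j+1}(\nu_j-\mu_{j+1,k})_+ .\label{eqn gap}
\end{align}
Let $\mu'$ be another ideal array of weight $w$, and choose $j$ so that $\delta=\nu_j-\nu'_j$ is largest. Then $\mu_{ik}\leq\mu'_{ik}+\delta$, that is $\nu_j-\mu_{ik}\geq\nu'_j-\mu'_{ik}$, for all $i<k$. Subtracting the two instances of \eqref{eqn gap} gives $0\geq2\delta$. Thus $\mu\leq\mu'$ entrywise, and $\mu=\mu'$ by symmetry.

For the second claim choose $j$ so that $\nu_j$ is smallest. Both sums in \eqref{eqn gap} vanish, so the least entry of $\mu$ is $\frac12(w_j-w_{j+1})$.
\end{proof}

\subsection{Changing the reduced expression}

The next lemma allows us to work with one reduced expression only.

\begin{lem}\label{lem braid}
For any reduced expressions $\bi,\bi'$ for $w_0$ there is a bijection $\bm\mapsto\bm'$ of $\K_{>0}^{R_+}$ such that $\by_{\bi}(\bm)=\by_{\bi'}(\bm')$ and $z_p(\bm)=z_p(\bm')$ for all $p$, and such that $\Val\,\bm=\Val\,\bm'$ whenever either of these arrays is ideal.
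\end{lem}

\begin{proof}
By (F1) we may assume that $\bi$ and $\bi'$ differ by one move. A move of the first kind exchanges two commuting factors together with their roots, and we take $\bm'=\bm$. A move of the second kind replaces three consecutive roots $\alpha,\alpha+\beta,\beta$ by $\beta,\alpha+\beta,\alpha$. Multiplying $3\times3$ matrices shows that
$$\by_i(a)\by_j(b)\by_i(c)=\by_j\Big(\frac{bc}{a+c}\Big)\by_i(a+c)\by_j\Big(\frac{ab}{a+c}\Big)\qquad\text{for } |i-j|=1 .$$
So we keep the other coordinates and define
$$\frac1{m'_{\alpha+\beta}}=\frac1{m_\alpha}+\frac1{m_\beta},\qquad m'_\alpha m'_{\alpha+\beta}=m_\alpha m_{\alpha+\beta},\qquad m'_\beta m'_{\alpha+\beta}=m_\beta m_{\alpha+\beta}.$$
This is an involution of $\K_{>0}^{R_+}$. The exponent of $m_\gamma$ in $z_p$ is additive in $\gamma$, so $z_p$ involves our three coordinates only through the two preserved products. Finally, if $\mu=\Val\,\bm$ is ideal then $\mu'_{\alpha+\beta}=\max\{\mu_\alpha,\mu_\beta\}=\mu_{\alpha+\beta}$ by \eqref{eqn triple}, and the two products give $\mu'_\alpha=\mu_\alpha$ and $\mu'_\beta=\mu_\beta$. The same holds with $\bm$ and $\bm'$ interchanged.
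\end{proof}

\section{Toeplitz matrices and their minors}\label{sec minors}

In this section we use the reduced expression
$$\bi_0=(1,2,\ldots,n-1,\;1,2,\ldots,n-2,\;\ldots,\;1,2,\;1).$$
It orders the roots as $\alpha_{12},\ldots,\alpha_{1n},\alpha_{23},\ldots,\alpha_{2n},\ldots,\alpha_{n-1,n}$, and the factor belonging to $\alpha_{ij}$ is $\by_{j-i}(m_{ij}^{-1})$.

Consider the triangle of integer points $(p,q)$ with $p,q\geq0$ and $p+q\leq n$. A point is \emph{interior} if $p,q\geq1$ and $p+q\leq n-1$. An array $(\tau_{pq})$ on the triangle is \emph{normalised} if $\tau_{p0}=\tau_{0q}=1$ for all $p,q$, and it is a \emph{solution} if \eqref{eqn Q} holds at every interior point.

\subsection{The coordinate change}\label{subsec coord}

For a lower-triangular unipotent $n\times n$ matrix $u$, let $\tau_{pq}(u)$ be the $q\times q$ minor with rows $n-q+1,\ldots,n$ and columns $n-p-q+1,\ldots,n-p$. The array $\tau(u)$ is normalised.

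\begin{prop}\label{prop minors}
Let $\bm\in\K_{>0}^{R_+}$ and $u=\by_{\bi_0}(\bm)$. Then
\begin{equation}\label{eqn monomial}
\tau_{pq}(u)=\prod_{i\leq p,\ j>n-q}m_{ij}^{-1}.
\end{equation}
Moreover $u$ is a Toeplitz matrix if and only if $\tau(u)$ is a solution.
\end{prop}

In particular $\tau_{p,n-p}(u)=z_p(\bm)$. The formula \eqref{eqn monomial} is inverted by
\begin{equation}\label{eqn inverse}
m_{p,n+1-q}=\frac{\tau_{p-1,q}\,\tau_{p,q-1}}{\tau_{pq}\,\tau_{p-1,q-1}}\qquad(p,q\geq1,\ p+q\leq n),
\end{equation}
so each normalised array with entries in $\K_{>0}$ comes from exactly one $\bm$.

\begin{proof}
We prove \eqref{eqn monomial} by induction on $n$, and may assume $p,q\geq1$. Grouping the first $n-1$ factors of $u$ gives
$$u=L\begin{pmatrix}u'&0\\0&1\end{pmatrix},\qquad L=I+\sum_{j=2}^n m_{1j}^{-1}E_{j,j-1},$$
where $u'$ is the analogous product of size $n-1$ with coordinates $m'_{ij}=m_{i+1,j+1}$. The last $q$ rows of $L$ vanish to the left of column $n-q$, and $\tau_{pq}$ does not use column $n$. The submatrix defining $\tau_{pq}(u)$ is therefore a product of two $q\times q$ matrices. The first is the part of $L$ in rows $n-q+1,\ldots,n$ and columns $n-q,\ldots,n-1$, which is triangular with determinant $\prod_{j>n-q}m_{1j}^{-1}$. The second is the submatrix defining $\tau_{p-1,q}(u')$. This gives \eqref{eqn monomial}.

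If $v=(c_{r-s})$ is any lower-triangular unipotent Toeplitz matrix, then $\tau_{pq}(v)=\det(c_{p+r-s})_{1\leq r,s\leq q}$. At an interior point, (F2) applied to $(c_{p+r-s})_{1\leq r,s\leq q+1}$ reads $\tau_{p,q+1}\tau_{p,q-1}=\tau_{pq}^2-\tau_{p+1,q}\tau_{p-1,q}$. So $\tau(v)$ is a solution.

Conversely suppose that $\tau(u)$ is a solution, and let $v$ be the lower-triangular Toeplitz matrix with the same bottom row as $u$. The solutions $\tau(u)$ and $\tau(v)$ agree when $p=0$ or $q\leq1$. As $\tau_{p,q-1}(u)\neq0$, equation \eqref{eqn Q} and induction on $q$ show that they agree everywhere. Now in the minor $\tau_{pq}$ the top left entry has the non-zero cofactor $\tau_{p,q-1}$, and each entry below the diagonal is the top left entry of one of these minors. So the minors determine the entries one at a time, taking the rows from the bottom up and each row from right to left. Hence $u=v$.
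\end{proof}

\begin{ex}[Dimension 3]
Here
$$u=\begin{pmatrix}1&&\\ m_{12}^{-1}+m_{23}^{-1}&1&\\ m_{13}^{-1}m_{23}^{-1}&m_{13}^{-1}&1\end{pmatrix},\qquad \tau_{11}=\frac1{m_{13}},\quad\tau_{21}=\frac1{m_{13}m_{23}},\quad\tau_{12}=\frac1{m_{12}m_{13}}.$$
The only interior point is $(1,1)$, and $\tau_{11}^2=\tau_{21}+\tau_{12}$ says that $m_{13}^{-1}=m_{12}^{-1}+m_{23}^{-1}$. Its valuation is $\mu_{13}=\max\{\mu_{12},\mu_{23}\}$.
\end{ex}

\subsection{Constructing positive solutions}

\begin{prop}\label{prop exist}
For any $z_1,\ldots,z_{n-1}\in\mathcal{R}_{>0}$ there is a normalised solution with entries in $\mathcal{R}_{>0}$ and $\tau_{p,n-p}=z_p$ for $1\leq p\leq n-1$.
\end{prop}

\begin{proof}
For fixed $n$ this is a first-order sentence, so by (F3) it is enough to prove it over $\mathbb{R}$. Let $F$ be the map on positive real arrays which keeps the boundary entries and replaces each interior entry $\tau_{pq}$ by
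$$\sqrt{\tau_{p-1,q}\,\tau_{p+1,q}+\tau_{p,q-1}\,\tau_{p,q+1}}\,.$$
It is continuous, it preserves the entrywise order, and its fixed points are the positive solutions. Let $\tau^0$ have the prescribed boundary entries, and let each of its interior entries be the least of these. Then $F(\tau^0)\geq\tau^0$, so the iterates $F^k(\tau^0)$ increase.

The array $\sigma_{pq}=C\,2^{-(p^2+q^2)/2}$ is a solution for any $C>0$, since both terms on the right of \eqref{eqn Q} equal $\frac12\sigma_{pq}^2$. For large $C$ we have $\tau^0\leq\sigma$, and then $F^k(\tau^0)\leq F^k(\sigma)=\sigma$ for all $k$. The iterates therefore converge to a fixed point of $F$ with the prescribed boundary entries.
\end{proof}

\section{The tropical viewpoint}\label{sec tropical}

\subsection{Valuations of a positive solution}

In this section we show that \eqref{eqn Q} forces the ideal condition.

\begin{prop}\label{prop convex}
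If $\bm\in\K_{>0}^{R_+}$ and $\by_{\bi_0}(\bm)$ is a Toeplitz matrix, then $\mu=\Val\,\bm$ is ideal.
\end{prop}

\begin{proof}
Let $T_{pq}=\Val\,\tau_{pq}(\by_{\bi_0}(\bm))$ and form the second differences
$$a_{pq}=T_{p-1,q}-2T_{pq}+T_{p+1,q},\qquad b_{pq}=T_{p,q-1}-2T_{pq}+T_{p,q+1}$$
wherever they are defined. The normalisation gives $a_{p0}=b_{0q}=0$. By Proposition \ref{prop minors} the minors lie in $\K_{>0}$ and satisfy \eqref{eqn Q}, so
\begin{equation}\label{eqn min}
\min\{a_{pq},b_{pq}\}=0\qquad\text{at every interior point.}
\end{equation}
In particular all $a_{pq}$ and $b_{pq}$ are non-negative.

Differences in $p$ and in $q$ commute, so for $p,q\geq1$ with $p+q\leq n-2$ we have
$$a_{p,q-1}-2a_{pq}+a_{p,q+1}=b_{p-1,q}-2b_{pq}+b_{p+1,q}.$$
If $a_{pq}=0$ the left hand side is non-negative, and if $b_{pq}=0$ the right hand side is. By \eqref{eqn min}, both sides are always non-negative. Thus $a_{p0},a_{p1},\ldots$ is a non-negative convex sequence starting at $0$, and so it is non-decreasing. The same goes for $b_{0q},b_{1q},\ldots$.

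Now let $j-i\geq2$, so that $(p,q)=(i,n+1-j)$ is interior. By \eqref{eqn inverse} we have $\mu_{ij}=T_{p-1,q}+T_{p,q-1}-T_{pq}-T_{p-1,q-1}$, and hence
$$\mu_{ij}-\mu_{i+1,j}=a_{pq}-a_{p,q-1}\in[0,a_{pq}],\qquad \mu_{ij}-\mu_{i,j-1}=b_{pq}-b_{p-1,q}\in[0,b_{pq}].$$
Both differences are non-negative, and by \eqref{eqn min} one of them is zero. This is \eqref{eqn ideal}.
\end{proof}

\subsection{Toeplitz matrices and ideal fillings}

\begin{proof}[Proof of Theorem \ref{thm main}]
By Lemma \ref{lem braid} we may take $\bi=\bi_0$, and the first statement is then Proposition \ref{prop convex}.

For the converse, let $\mu$ be an ideal filling with entries in $\Gamma$ and let $w=\wt(\mu)$. Propositions \ref{prop exist} and \ref{prop minors} provide $\bm\in\K_{>0}^{R_+}$ such that $\by_{\bi_0}(\bm)$ is Toeplitz and $z_p(\bm)=t^{-(w_1+\cdots+w_p)}$ for all $p$. The array $\Val\,\bm$ is ideal by Proposition \ref{prop convex}, and it has weight $w$ by \eqref{eqn z weight}. By Lemma \ref{lem weight} it equals $\mu$.
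\end{proof}

The limit in Proposition \ref{prop exist} cannot be replaced by rational formulas over $\mathbb{Q}$, as the following example shows.

\begin{ex}[Dimension 5]
Take the ideal filling with $\mu_{ij}=1$ if $i\leq2<j$ and $\mu_{ij}=0$ otherwise, and let $(c_{r-s})$ be any Toeplitz matrix giving rise to it. By \eqref{eqn monomial}, $c_1$ has valuation $-1$, the entries $c_2,c_3,c_4$ have valuation $-2$, and
$$\tau_{14}=c_1^4-3c_1^2c_2+c_2^2+2c_1c_3-c_4$$
has valuation $-3$. The terms in $t^{-4}$ must cancel, so the leading coefficient of $c_2/c_1^2$ is a root of $x^2-3x+1$. In particular no such matrix has entries with rational coefficients.
\end{ex}

\subsection{Critical points of the superpotential}\label{subsec crit}

We finish by deducing Theorem \ref{thm crit}. Let $U$ and $B_-$ be the upper unipotent and the lower-triangular subgroups of $GL_n(\K)$, and let $\bar w_0$ be the antidiagonal matrix with entry $(-1)^{j-1}$ in column $j$. Put $f=\sum_iE_{i+1,i}$, so that $\tr(fY)$ is the sum of the entries of $Y$ just above the diagonal. For $d=t^\lambda=\mathrm{diag}(t^{\lambda_1},\ldots,t^{\lambda_n})$ the superpotential is the function
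$$\mathcal{W}_{d}:Z_d=B_-\cap Ud\bar w_0U\to\K,\qquad u_1d\bar w_0u_2\mapsto\tr(fu_1)+\tr(fu_2).$$
The \emph{ideal chart} for $\bi$, as defined in \cite[Section 5.5]{Lud}, sends $\bm$ to $\by_{\bi}(\bm)h$, where $h$ is diagonal with entries
\begin{equation}\label{eqn h}
h_{n+1-j}=d_j\,\frac{\prod_{i<j}m_{ij}}{\prod_{k>j}m_{jk}}=d_j\,\frac{z_j(\bm)}{z_{j-1}(\bm)} .
\end{equation}
The \emph{positive} points are the images of $\K_{>0}^{R_+}$. By Lemma \ref{lem braid} and \eqref{eqn inverse}, this set is independent of $\bi$ and each of its points has unique positive coordinates in every chart.

These points do lie in $Z_d$. Indeed, by Gaussian elimination $Ud\bar w_0U$ consists of the matrices whose bottom left $q\times q$ minor is $d_{n-q+1}\cdots d_n$ for every $q$. For $\by_{\bi_0}(\bm)h$ this minor is $z_{n-q}(\bm)h_1\cdots h_q$, which has the required value by \eqref{eqn h}.

We need the following case of \cite[Theorem 4.1]{Rie08}, which can be checked directly.

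\begin{lem}\label{lem crit}
A point $g\in Z_d$ is critical for $\mathcal{W}_d$ if and only if $g$ is a Toeplitz matrix.
\end{lem}

\begin{proof}
The formula for $\mathcal{W}_d$ makes sense on all of $Ud\bar w_0U\cong U\times U$. The tangent vectors to this variety at $g$ are $\xi g+g\eta$ with $\xi,\eta$ strictly upper-triangular. Since $u\mapsto\tr(fu)$ is a homomorphism $U\to\K$, the derivative along such a vector is $\tr(f\xi)+\tr(f\eta)$.

The vectors $\xi g$ already span a complement to the lower-triangular matrices, so the intersection defining $Z_d$ is transverse. Hence $\xi g+g\eta$ is tangent to $Z_d$ exactly when $\xi+g\eta g^{-1}$ is lower-triangular. Each $\eta$ has one such $\xi$, and for it $\tr(f\xi)=-\tr(fg\eta g^{-1})$. The derivative is then $\tr\big((f-g^{-1}fg)\eta\big)$. As $f-g^{-1}fg$ is strictly lower-triangular, this vanishes for all $\eta$ if and only if $fg=gf$, which says that $g$ is Toeplitz.
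\end{proof}

\begin{proof}[Proof of Theorem \ref{thm crit}]
Put $w=\lambda-\ell\sum\epsilon_i$. By Lemma \ref{lem crit}, a positive point $\by_{\bi}(\bm)h$ is critical if and only if $\by_{\bi}(\bm)$ is Toeplitz and $h$ is scalar. By \eqref{eqn h} the entries of $h$ lie in $\K_{>0}$ and have product $t^{n\ell}$, so the scalar can only be $t^\ell$. Thus $h$ is scalar if and only if
$$z_p(\bm)=t^{-(w_1+\cdots+w_p)}\qquad\text{for all } p .$$
Propositions \ref{prop exist} and \ref{prop minors} now show that a positive critical point exists. For any such point and any $\bi$, the array $\Val\,\bm$ is ideal by Proposition \ref{prop convex} and Lemma \ref{lem braid}, and has weight $w$ by \eqref{eqn z weight}. Since $w_1\geq\cdots\geq w_n$, Lemma \ref{lem weight} shows that it is an ideal filling, and that it is the only one of this weight.
\end{proof}

\end{document}
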